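\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\mgn}{\overline{M}_{g,n}}
\newcommand{\hodge}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bG}{\mathsf{G}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}[section]
\newtheorem{lm}[pr]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Principal parts, branching graphs,\\ and Kontsevich's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\part{Overview}

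\section{Introduction}

\subsection{Intersection numbers and trivalent maps}

This paper gives a short, self-contained proof of Kontsevich's formula,
which expresses the $\psi$ integrals on $\mgn$ as a sum over trivalent
maps. Witten predicted that these integrals obey the KdV hierarchy
\cite{W}. Kontsevich found the formula and deduced the prediction from
it by means of a matrix integral \cite{K}.

Several proofs of the formula are known. Kontsevich's uses Strebel
differentials and needs control of their degenerations on nodal curves,
supplied in full by Looijenga \cite{Lo} and Zvonkine \cite{Z}. Okounkov
and Pandharipande \cite{OP} pass through Hurwitz numbers. They prove the
formula of Ekedahl, Lando, Shapiro, and Vainshtein \cite{ELSV} by virtual
localization, following \cite{FP,GV}, and then apply limit theorems for
random trees. Do \cite{Do} starts from Mirzakhani's theorem on
Weil--Petersson volumes \cite{Mi} and degenerates hyperbolic surfaces
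to graphs.

One may also prove Witten's conjecture first, and then show that the
graph sums satisfy the same equations. The short proofs of the
conjecture in \cite{KL,KiL,CLL,MZ,DN} take the ELSV formula as given.
Those in \cite{AHS,BLS} rest on the theory of double ramification cycles,
and the one in \cite{Y} depends on Kontsevich's formula itself.

\subsection{Hurwitz numbers}

We keep the route of \cite{OP} and replace each of its two halves by a
direct calculation. Neither the ELSV formula nor Witten's conjecture is
assumed. We need no cell decomposition of moduli space, moduli of stable
maps, virtual class, probabilistic limit theorem, recursion in $(g,n)$,
or integrable hierarchy.

The first half counts Hurwitz covers by B\'ezout's theorem. The
parametrization of principal parts and the equations imposed on them
come from \cite{ELSV}, the closest earlier work here. The branch divisor
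of a map from a nodal curve is that of \cite{FP}. The argument of
\cite{ELSV} requires Segre classes of cones, the closure of the Hurwitz
space, and a proof that the other components of the solution set do not
contribute. We avoid all three by working with continuous maps. A smooth
splitting gives a vector bundle in place of the cone, one residue
identity proves that the branch divisor is continuous on the whole
solution set, and a comparison of Thom classes gives the count.

The second half sums over branching graphs. As in \cite{OP}, a graph is
reduced by removing its trees and straightening its paths. This is a
classical method of enumeration \cite{Wr,CMS}, and the removal of trees
was made exact for Hurwitz numbers by Do and Norbury \cite{DN}. Our
simplification is to integrate over the positions of the branch points on
the unit circle, an instance of the familiar exchange of orderings for
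volumes. Trees then sum to an exponential and paths to a geometric
series. The Hurwitz generating function becomes a finite sum over maps
(Proposition \ref{exact}), and its leading singularity is Kontsevich's
sum.

\subsection{Plan of the paper}

Part I states the results and reduces Kontsevich's formula
(Theorem \ref{kon}) to Theorems \ref{elsv} and \ref{graphs}. These are
proved in Parts II and III respectively. The Appendix works out the
case $g=n=1$.

We use the following standard material: $\mgn$ is a compact complex
orbifold of dimension $3g-3+n$ with a universal curve; Serre duality and
base change for families of nodal curves \cite{ACG}; Riemann's existence
theorem; the Thom isomorphism in equivariant cohomology \cite{AB}; and
Lagrange inversion \cite{St}. Cohomology has rational coefficients.

\section{Kontsevich's combinatorial model}

Fix $g\ge0$ and $n\ge1$ with $2g-2+n>0$. Let $\LL_i$ be the line bundle on
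$\mgn$ with fiber $T^*_{p_i}C$ at $(C,p_1,\dots,p_n)$, and let
$\psi_i=c_1(\LL_i)$. With the convention $(-1)!!=1$, put
$$
K_g(s_1,\dots,s_n)=\sum_{k_1+\dots+k_n=3g-3+n}\
\int_{\mgn}\psi_1^{k_1}\cdots\psi_n^{k_n}\
\prod_{i=1}^n\frac{(2k_i-1)!!}{s_i^{2k_i+1}}\,.
$$

A \emph{map} is a finite connected graph $(V,E)$ drawn on a closed
oriented surface so that the complement is a union of disks, the
\emph{cells}. Up to isomorphism, it is given by the graph and the
counterclockwise order of the half-edges at each vertex. Let $\bG_{g,n}$
be the set of isomorphism classes of genus $g$ maps with cells numbered
$1,\dots,n$. Automorphisms are permutations of the half-edges preserving
all this structure. Superscripts, as in $\bG^{\ge2}_{g,n}$,
$\bG^{\ge3}_{g,n}$, and $\bG^3_{g,n}$, restrict the valences of the
vertices. If the cells on the two sides of an edge $e$ are numbered $i$
and $j$, possibly with $i=j$, we write $\widetilde s(e)=s_i+s_j$.

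\begin{tm}[Kontsevich]\label{kon}
We have
$$
K_g(s_1,\dots,s_n)=\sum_{G\in\bG^3_{g,n}}
\frac{2^{2g-2+n}}{|\Aut G|}\prod_{e\in E}\frac1{\widetilde s(e)}\,.
$$
\end{tm}

Both sides are rational functions, so we may assume that all $s_i>0$.

\section{Hurwitz numbers}

\subsection{Two descriptions}

\subsubsection{Covers}

Let $\mu=(\mu_1,\dots,\mu_n)$ be a sequence of positive integers with sum
$|\mu|$. A \emph{cover of type $(g,\mu)$} is a smooth connected pointed
curve $(C,p_1,\dots,p_n)$ of genus $g$ together with a meromorphic
function $f$ with polar divisor $\sum\mu_ip_i$. The differential $df$ has
$$
r=2g-2+n+|\mu|
$$
zeros. Given a set $U\subset\C$ of $r$ points, let $H_{g,\mu}$ be the
number of covers whose set of finite critical values is $U$, each
counted with weight $1/|\Aut|$. Note that our poles are numbered.
The number $H_{g,\mu}$ is independent of $U$. This is classical, and it
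also follows from the proof of Theorem \ref{elsv}, where $U$ is arbitrary.

\subsubsection{Branching graphs}

A \emph{corner} of a map is a pair $(h,h')$ of half-edges at a vertex,
with $h'$ the successor of $h$. At a univalent vertex, $h'=h$. Each corner
$c$ lies in a cell, whose number we denote by $i(c)$. If the half-edges
carry labels $\theta(h)$ in the circle $\bS=\mathbb{R}/\mathbb{Z}$, the
\emph{angle} $\alpha(c)$ is the representative of $\theta(h')-\theta(h)$
in $(0,1]$. Call a vertex \emph{ordered} if its angles add up to $1$.
Equivalently, its labels are distinct and have the same cyclic order as
its half-edges.

A \emph{branching graph} is a map with a label in $\bS$ on each edge,
shared by the two half-edges, such that all vertices are ordered. The
\emph{perimeter} of a cell is the sum of its angles. This sum telescopes
modulo $1$, so it is a positive integer. A genus $g$ branching graph with
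perimeters $\mu$ has $|\mu|$ vertices, hence $r$ edges by Euler's formula.
We identify $\theta\in\bS$ with $e^{2\pi i\theta}\in\C$. The next lemma is
classical \cite{Ar,OP}.

\begin{lm}\label{bij}
Let $U\subset\bS$ have $r$ elements. Covers of type $(g,\mu)$ with
critical values $U$ correspond bijectively to genus $g$ branching graphs
with perimeters $\mu$ and set of labels $U$. Corresponding objects have
the same automorphisms.
\end{lm}

\begin{proof}
Slit $\C$ along the rays $[1,\infty)\,e^{2\pi i\theta}$, $\theta\in U$.
By Riemann's existence theorem, a connected covering simply branched over
$U$ and unbranched elsewhere in $\C$ amounts to a set $V$ of sheets and,
for each $\theta\in U$, a pair of sheets glued crosswise along that slit.
These data form a connected loopless graph with edges labeled by $U$.
It has a unique map structure in which all vertices are ordered.

A lift of a large counterclockwise circle stays in the sheet $v$ until it
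meets the label of an edge at $v$, and then passes to the other end of
that edge. It therefore runs through the corners of one cell, making
$\alpha(c)$ of a turn in the corner $c$. So cells correspond to poles, and
perimeters to pole orders. The curve and the surface of the map both have
Euler characteristic $|\mu|-r+n$.
\end{proof}

\subsection{Hurwitz numbers and Hodge integrals}

The Hodge bundle $\hodge$ on $\mgn$ has fiber $H^0(C,\omega_C)$, so its
dual has fiber $H^1(C,\oh_C)$. Put $\lambda_j=c_j(\hodge)$. In Part II we
prove the ELSV formula:

\begin{tm}[Ekedahl, Lando, Shapiro, Vainshtein]\label{elsv}
We have
$$
\frac{H_{g,\mu}}{r!}=\prod_{i=1}^n\frac{\mu_i^{\mu_i}}{\mu_i!}
\int_{\mgn}\frac{1-\lambda_1+\dots+(-1)^g\lambda_g}
{\prod_{i=1}^n(1-\mu_i\psi_i)}\,.
$$
\end{tm}

\subsection{The leading singularity I: $\psi$ integrals}

By Lagrange inversion, the power series solution of $T=xe^T$ is
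$$
T(x)=\sum_{m\ge1}\frac{m^{m-1}}{m!}\,x^m .
$$
It converges for $|x|<1/e$ and inverts the function $Te^{-T}$ on
$0\le T<1$. For $s_i>0$, put
\begin{equation}\label{xs}
x_i=\exp(-s_i-e^{-s_i}),\qquad\text{so that}\qquad T(x_i)=e^{-s_i},
\end{equation}
and define
$$
\cH_g(s)=\sum_{\mu_1,\dots,\mu_n\ge1}\frac{H_{g,\mu}}{r!}\,
x_1^{\mu_1}\cdots x_n^{\mu_n}.
$$
The following consequence of Theorem \ref{elsv} is well known; compare
\cite{CLL,MZ}.

\begin{tm}\label{psi}
We have
$\displaystyle\lim_{\eps\to0^+}\eps^{6g-6+3n}\,\cH_g(\eps s)=K_g(s)$.
\end{tm}

\begin{proof}
With $x$ and $s$ related as in \eqref{xs}, let
$$
\xi_k(s)=\sum_{m\ge1}\frac{m^{m+k}}{m!}\,x^m
=\Big(x\frac{d}{dx}\Big)^{k+1}T
=\Big(\frac{-1}{1-e^{-s}}\,\frac{d}{ds}\Big)^{k+1}e^{-s}.
$$
Then $\xi_0=1/(e^s-1)$, and by induction $\xi_k$ is meromorphic at $s=0$
with leading term $(2k-1)!!/s^{2k+1}$. Theorem \ref{elsv} gives
\begin{equation}\label{hodgesum}
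\cH_g(s)=\sum_{j+\sum k_i=3g-3+n}(-1)^j
\int_{\mgn}\lambda_j\,\psi_1^{k_1}\cdots\psi_n^{k_n}\
\prod_{i=1}^n\xi_{k_i}(s_i).
\end{equation}
Since $\sum(2k_i+1)=6g-6+3n-2j$, only the terms with $j=0$ survive in the
limit.
\end{proof}

\subsection{The leading singularity II: trivalent maps}

In Part III we compute the same limit from Lemma \ref{bij}.

\begin{tm}\label{graphs}
We have
$$
\lim_{\eps\to0^+}\eps^{6g-6+3n}\,\cH_g(\eps s)=\sum_{G\in\bG^3_{g,n}}
\frac{2^{2g-2+n}}{|\Aut G|}\prod_{e\in E}\frac1{\widetilde s(e)}\,.
$$
\end{tm}

Comparing Theorems \ref{psi} and \ref{graphs} gives Theorem \ref{kon}.

\part{Hurwitz numbers as degrees}

\section{B\'ezout's theorem in families}

Let $M$ be a compact complex orbifold. Let $P$ and $Q$ be smooth complex
vector bundles on $M$, on whose fibers $\C^*$ acts linearly with positive
weights, and suppose that
$$
\dim_\C M+\rk P=\rk Q .
$$
The equivariant Euler class $\eu$ is multiplicative, and equals
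$\sum_j c_j\,(at)^{k-j}$ for a bundle of rank $k$ and pure weight $a$.
It is therefore invertible in $H^*(M)[t,t^{-1}]$. The following argument
is standard in equivariant topology; a $K$-theoretic version is used in
\cite{Fu}.

\begin{pr}\label{bezout}
Let $\Phi:P\to Q$ be a continuous, fiber-preserving, equivariant map which
vanishes exactly on the zero section. Let $\beta$ be a continuous section
of $Q$ such that the solutions $\zeta\in P$ of $\Phi=\beta$ are isolated.
Then they are finite in number, and their local degrees satisfy
$$
\sum_\zeta\frac{\deg_\zeta(\Phi-\beta)}{|\Aut\zeta|}
=\int_M\frac{\eu(Q)}{\eu(P)}\,.
$$
\end{pr}

\begin{proof}
The norm of $\Phi$ is bounded away from zero on the unit sphere bundle of
$P$, so $\Phi$ is proper by homogeneity. This gives finiteness.

Let $\tau_P$ and $\tau_Q$ be the $S^1$-equivariant Thom classes. Since
$\Phi$ maps $P\setminus M$ to $Q\setminus M$, the Thom isomorphism gives
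$\Phi^*\tau_Q=\gamma\,\tau_P$, with $\gamma\in H^*(M)[t]$ of degree
$2\dim_\C M$. Restricting to the zero section, we find
$\gamma=\eu(Q)/\eu(P)$. Only the $t^0$ term of $\gamma$ contributes to
$\int_M\gamma$, so we may forget the action:
$$
\int_M\gamma=\int_P\Phi^*\tau_Q=\int_P(\Phi-\beta)^*\tau_Q .
$$
The second equality holds because the zeros of $\Phi-c\beta$, for
$0\le c\le1$, stay in a compact set. The last integral is the weighted sum
of the local degrees.
\end{proof}

\section{From principal parts to Hodge integrals}

We prove Theorem \ref{elsv} by applying Proposition \ref{bezout} over
$M=\mgn$. Fix $\mu$, and put $D=\sum\mu_ip_i$ and $N=\prod\mu_i$.

\subsection{Principal parts}

The fiber of $\LL_i^\vee$ is $\oh(p_i)/\oh$. Using a Hermitian metric,
choose a smooth linear splitting $u\mapsto\widetilde u$ of the surjection
of vector bundles on $\mgn$ with fibers
$$
\oh(p_i)/\oh(-\mu_ip_i)\longrightarrow\oh(p_i)/\oh .
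$$
On a small chart of $\mgn$, we trivialize $\LL_i^\vee$ and write
$\widetilde u=u/z$. Here $u\in\C$, and $z$ is a holomorphic coordinate on
$C$ at $p_i$ depending smoothly on the pointed curve. Let
$$
P=\bigoplus_{i=1}^n\big(\LL_i^\vee\oplus\C^{\mu_i-1}\big).
$$
We view a point $\zeta\in P$ as a stable curve together with vectors
$u_i\in\LL_i^\vee$ and polynomials
$$
q_i(w)=w^{\mu_i}+a_{i,1}w^{\mu_i-1}+\dots+a_{i,\mu_i-1}w .
$$
The total space $P$ has complex dimension $3g-3+n+|\mu|=g+r-1$.

The principal parts $q_i(\widetilde u_i)$ are well defined. They give a
map from $P$ to the holomorphic vector bundle $P'$ with fiber
$H^0(C,\oh(D)/\oh)$. If $u_i=0$, the $i$th principal part is zero.
A principal part of order exactly $\mu_i$ determines $u_i$ up to a
$\mu_i$th root of unity, and $u_i$ then determines $q_i$. So the locus
where all $u_i\ne0$ is an $N$-sheeted covering of an open subset of $P'$.
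We give it the induced complex structure. This is compatible with the
orientation of $P$, because $P\to P'$ is holomorphic on the fibers.

Composing $P\to P'$ with the coboundary map of the exact sequence
\begin{equation}\label{seq}
0\to\C\to H^0(C,\oh(D))\to H^0(C,\oh(D)/\oh)\to H^1(C,\oh)
\end{equation}
gives a map $\sigma:P\to\hodge^\vee$. Its zero locus $Z$ consists of the
points $\zeta$ whose principal parts belong to a function
$f\in H^0(C,\oh(D))$. This function is unique up to an additive constant.

Let $\C^*$ act with weight $N/\mu_i$ on $u_i$, weight $jN/\mu_i$ on
$a_{i,j}$, and weight $N$ on $\hodge^\vee$. All the principal parts then
have weight $N$, so $\sigma$ is equivariant.

\subsection{The branch divisor}

Let $\zeta\in Z$, and choose $f$. For each $i$ with $u_i=0$, attach to $C$
a sphere with coordinate $w$ by gluing $w=0$ to $p_i$, and extend $f$ over
it as $q_i(w)+f(p_i)$. Call the resulting curve $\widehat C$.

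Let $A$ be a component of the normalization of $\widehat C$, let $g_A$ be
its genus, and let $S_A\subset A$ be the set of points over the nodes of
$\widehat C$. Define a divisor on $\C$ by
$$
\br_A=\begin{cases}
\displaystyle\sum_{y\in A,\ f(y)\ne\infty}\ord_y(df)\,[f(y)]
+\sum_{y\in S_A}[f(y)] & \text{if $f|_A$ is not constant},\\[16pt]
(2g_A-2+|S_A|)\,[f(A)] & \text{if $f|_A$ is constant},
\end{cases}
$$
and put $\br=\sum_A\br_A$.

\begin{lm}\label{support}
The divisor $\br$ is effective. Moreover:
\begin{enumerate}
\item[(i)] if $\br$ has no multiple point, then $C$ is smooth and all
$u_i\ne0$;
\item[(ii)] if $\br$ is supported at $0$, then $\zeta$ lies in the zero
section of $P$.
\end{enumerate}
\end{lm}

\begin{proof}
If $f|_A$ is constant, then $A$ comes from $C$ and all its marked points
lie in $S_A$. Hence $2g_A-2+|S_A|>0$ by stability. So every $\br_A$ is
effective, and its support contains $f(S_A)$.

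(i) A node joining two different components of $\widehat C$ gives a
multiple point of $\br$, so $\widehat C$ is irreducible. Thus
$\widehat C=C$, all $u_i\ne0$, and $f$ is not constant. The two branches of
any node would now give a multiple point as well.

(ii) A nonconstant $f|_A$ is branched only over $0$ and $\infty$. So $A$ is
rational and $f|_A$ has just one zero and one pole. Every marked or nodal
point of $A$ is one of these two points. By stability, $A$ cannot come from
$C$. Hence $f$ is constant on $C$, and all $u_i=0$. On the $i$th sphere,
the only zero of $f$ is the node $w=0$, so $q_i=w^{\mu_i}$.
\end{proof}

Let $b_k$ be the sum of the $k$th powers of the points of $\br$, counted
with multiplicity.

\begin{lm}\label{cont}
The degree of $\br$ is $r$. If the additive constant in $f$ is chosen so
that $b_1=0$, then $b=(b_2,\dots,b_r):Z\to\C^{r-1}$ is continuous.
\end{lm}

\begin{proof}
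We work over a small chart of $\mgn$. The auxiliary sections of the
universal curve chosen below avoid the nodes, the marked points, and each
other. Take a meromorphic section $\eta$ of the relative dualizing sheaf
whose divisor is an integer combination of such sections. A ratio of
general sections of two sufficiently ample line bundles will do.

For now, normalize $f$ to vanish on a section $y_0$. Choose a sum $B$ of
further sections with $H^1(C,\oh(D+B))=0$ on all fibers. The spaces
$H^0(C,\oh(D+B))$ form a vector bundle. Taking principal parts and the
value at $y_0$ is a fiberwise injective bundle map, hence an embedding.
So $f$ depends continuously on $\zeta\in Z$. In particular, so do its
values on the divisor of $\eta$ and its Laurent coefficients at the $p_i$.

Near $p_i$, write $f=q_i(u_i/z)+h_i(z)$ and $\eta=\eta_i(z)\,dz$, where
$h_i$ and $\eta_i$ are holomorphic and $\eta_i(0)\ne0$. For fixed $k\ge0$,
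put
$$
F_i(w)=q_i(w)+h_i(u_i/w),\qquad
R_i=-\Res_{w=\infty}\,F_i^k\;d\log\frac{w^2F_i'(w)}{\eta_i(u_i/w)}\,.
$$
The fraction is a Laurent series in $1/w$ with leading term
$\mu_iw^{\mu_i+1}/\eta_i(0)$, whether or not $u_i$ vanishes. Hence $R_i$
is a polynomial in $u_i$, $1/\eta_i(0)$, and finitely many coefficients of
$q_i$, $h_i$, and $\eta_i$. It is therefore continuous in $\zeta$. We claim
that
\begin{equation}\label{residue}
b_k=\sum_{y\in C}\ord_y(\eta)\,f(y)^k+\sum_{i=1}^nR_i ,
\end{equation}
where the first sum runs over the divisor of $\eta$ as a section of
$\omega_C$.

If $u_i=0$, then $F_i=q_i+f(p_i)$, and $R_i$ is the sum of $F_i^k$ over
the zeros of $w^2q_i'(w)$. This is exactly what the critical points of the
$i$th sphere and the two branches of the new node contribute to $b_k$.

If $u_i\ne0$, the substitution $w=u_i/z$ turns the fraction into
$-u_i\,df/\eta$, so
$$
R_i=-\Res_{p_i}\,f^k\,d\log(df/\eta).
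$$
The rest of \eqref{residue} can now be checked on each component $A$ of
the normalization of $C$. As a differential on $A$, the section $\eta$ has
a simple pole at each of the $n_A$ points over the nodes of $C$. If $f|_A$
is not constant, the required identity is the residue theorem for
$f^k\,d\log(df/\eta)$. If $f|_A$ is constant, it says that $\omega_C$ has
degree $2g_A-2+n_A$ on $A$. This proves \eqref{residue}.

Thus all the $b_k$ are continuous, and $b_0=2g-2+\sum(\mu_i+1)=r$.
Replacing $f$ by $f-b_1/r$ preserves continuity.
\end{proof}

\subsection{Transversality}

From now on $f$ is normalized by $b_1=0$. By Newton's identities,
$b$ determines $\br$.

\begin{lm}\label{trans}
Suppose that $\br$ has no multiple point at $\zeta\in Z$. Then $\sigma$ is
transverse to the zero section at $\zeta$, and $b:Z\to\C^{r-1}$ is
biholomorphic near $\zeta$.
\end{lm}

\begin{proof}
By Lemma \ref{support}(i), $C$ is smooth and $P$ may be identified with
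$P'$ near $\zeta$. There $\sigma$ is holomorphic. By \eqref{seq} over the
dual numbers, $\ker d\sigma$ is the space of first order deformations of
the cover $(C,p_1,\dots,p_n,f)$ with fixed pole orders, modulo additive
constants. The variation of the $r$ critical values defines a linear map
\begin{equation}\label{var}
\ker d\sigma\longrightarrow\C^r/\C(1,\dots,1).
\end{equation}

This map is injective. Indeed, if the critical values do not move, the
deformed function has the same local normal forms $v+z$, $v+z^2$, and
$z^{-\mu_i}$ as $f$. So the deformation of the cover is locally trivial.
Two local trivializations differ by a vector field annihilated by $df$,
which must vanish. They therefore glue, and the deformation is trivial.

On the other hand, $\dim\ker d\sigma\ge\dim P-g=r-1$. Hence $d\sigma$ has
rank $g$ and \eqref{var} is an isomorphism. Finally, power sums are local
coordinates on the space of divisors without multiple points.
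\end{proof}

\subsection{The proof of Theorem \ref{elsv}}

An element $c\in\C^*$ multiplies $f$ by $c^N$, after rescaling $w$ by
$c^{N/\mu_i}$ on the attached spheres. So $b_k$ has weight $kN$. Extend $b$
to a continuous equivariant map on all of $P$: use Tietze's theorem on the
unit sphere bundle of an $S^1$-invariant metric, average over $S^1$, and
extend by homogeneity. We obtain an equivariant map
$$
\Phi=(\sigma,b):P\longrightarrow Q=\hodge^\vee\oplus\C^{r-1}.
$$
By Lemma \ref{support}(ii), it vanishes exactly on the zero section.

Let $U\subset\C$ be any set of $r$ points. Translating $U$ does not change
the number of covers, so assume that its points add up to $0$. Let $\beta$
be the section of $Q$ whose first component is zero and whose other
components are the power sums of $U$. By Lemma \ref{support}(i), the
solutions of $\Phi=\beta$ are the covers of type $(g,\mu)$ with critical
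values $U$, each with one of the $N$ choices of $(u_1,\dots,u_n)$. Their
weighted number is $NH_{g,\mu}$.

By Lemma \ref{trans}, there are holomorphic coordinates $(\sigma,y)$ on $P$
near each solution. The homotopy $(\sigma,b(c\sigma,y))$, $0\le c\le1$,
does not change the set of solutions, and at $c=0$ it is a local
biholomorphism. So each solution is isolated and has local degree $1$.

Proposition \ref{bezout} now gives $NH_{g,\mu}=\int_{\mgn}\eu(Q)/\eu(P)$.
The integral does not depend on $t$. At $t=1/N$, we have
\begin{align*}
\eu(Q)&=r!\,\big(1-\lambda_1+\dots+(-1)^g\lambda_g\big),\\
\eu(P)&=\prod_{i=1}^n\bigg[\Big(\frac1{\mu_i}-\psi_i\Big)
\prod_{j=1}^{\mu_i-1}\frac{j}{\mu_i}\bigg]
=\frac1N\prod_{i=1}^n\frac{\mu_i!}{\mu_i^{\mu_i}}\,(1-\mu_i\psi_i).
\end{align*}
Theorem \ref{elsv} follows. \qed

\part{Summation of branching graphs}

\section{From Hurwitz numbers to trivalent maps}

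All the terms summed in this section are nonnegative, so sums and
integrals may be rearranged freely.

\subsection{Integration over the labels}

Let $y=(y_1,\dots,y_n)$ be positive numbers. Give a vertex $v$ with labeled
half-edges the weight
$$
W_v(y)=\prod_{\text{corners $c$ at $v$}}y_{i(c)}^{\,\alpha(c)}
$$
if it is ordered, and the weight $W_v(y)=0$ otherwise. For a map $\Gamma$,
integrate over all labelings of its edges:
$$
I_\Gamma(y)=\int_{\bS^E}\ \prod_{v\in V}W_v(y)\ d\theta .
$$
A branching graph with perimeters $\mu$ has weight $\prod y_i^{\mu_i}$.

By Lemma \ref{bij}, $H_{g,\mu}$ is the sum over $\Gamma\in\bG_{g,n}$ of
$1/|\Aut\Gamma|$ times the number of bijections $E\to U$ which make
$\Gamma$ a branching graph with perimeters $\mu$. Integrate this identity
over the space of $r$-element subsets $U\subset\bS$, which has volume
$1/r!$. Multiplying by $\prod x_i^{\mu_i}$ and summing over $\mu$, we obtain
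\begin{equation}\label{allmaps}
\cH_g(s)=\sum_{\Gamma\in\bG_{g,n}}\frac{I_\Gamma(x)}{|\Aut\Gamma|}\,.
\end{equation}

We reduce \eqref{allmaps} in two steps. Repeatedly deleting univalent
vertices and their edges takes $\bG_{g,n}$ to $\bG^{\ge2}_{g,n}$. Erasing
bivalent vertices takes $\bG^{\ge2}_{g,n}$ to $\bG^{\ge3}_{g,n}$. Both steps
are well defined because $|E|-|V|=2g-2+n>0$.

In either step, the maps $\Gamma$ which reduce to a given $\Gamma'$ are the
$\Aut\Gamma'$-orbits of decorations of $\Gamma'$, and $\Aut\Gamma$ is the
stabilizer. So a sum over these $\Gamma$ with weights $1/|\Aut\Gamma|$
equals $1/|\Aut\Gamma'|$ times the sum over all decorations.

\subsection{Trees}

In the first step, a decoration is a sequence of plane trees in each
corner. Each tree is attached by a single edge, its \emph{stem}.

Consider a cell with variable $x$. Let $\mathcal T$ be the total weight of
all trees with a given stem label. Here we integrate over the other labels
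and omit the weight of the vertex of attachment. Each remaining vertex has
weight $x$ or $0$, so $\mathcal T$ is a power series in $x$ without
constant term. By rotation invariance, it does not depend on the stem
label.

Attach $k$ trees in a corner of angle $\alpha$. For the vertex to be
ordered, it must be ordered beforehand, and the stem labels must lie in
increasing order in an arc of length $\alpha$. They fill a simplex of
volume $\alpha^k/k!$. The angles of the $k+1$ new corners add up to
$\alpha$. Summing over the trees therefore replaces the weight $x^\alpha$
of the corner by
$$
x^\alpha\sum_{k\ge0}\frac{(\alpha\mathcal T)^k}{k!}
=\big(xe^{\mathcal T}\big)^\alpha .
$$
A tree is itself a stem with trees attached in the corner of angle $1$ at
its free end. Hence $\mathcal T=xe^{\mathcal T}$, that is,
$\mathcal T=T(x)$, and the new weight of the corner is $T(x)^\alpha$.
By \eqref{xs},
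\begin{equation}\label{pruned}
\cH_g(s)=\sum_{\Gamma\in\bG^{\ge2}_{g,n}}
\frac{I_\Gamma(e^{-s})}{|\Aut\Gamma|}\,,
\qquad e^{-s}=(e^{-s_1},\dots,e^{-s_n}).
\end{equation}
This is a form of the pruning correspondence of \cite{DN}.

\subsection{Paths}

In the second step, a decoration of $G\in\bG^{\ge3}_{g,n}$ is a choice of
the number $k\ge0$ of bivalent vertices on each edge $e$. Orient $e$, with
cell $i$ on its right and cell $j$ on its left. If the label increases by
$\alpha\in(0,1)$ across a bivalent vertex, the weight of that vertex is
$$
\kappa_e(\alpha)=\exp\big(-\alpha s_i-(1-\alpha)s_j\big).
$$
Let $\theta$ and $\theta'$ be the labels of the first and last segments of
$e$. We regard them as labels on the two half-edges of $e$. Integrating out
the intermediate labels and summing over $k$ leaves the measure
$$
\Pi_e=\delta+\sum_{k\ge1}\kappa_e^{*k}(\theta'-\theta)\,d\theta\,d\theta'
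$$
on $\bS^2$. Here $*$ is convolution on $\bS$, and the $k=0$ term $\delta$
is the uniform probability measure on the diagonal. Thus \eqref{pruned}
becomes:

\begin{pr}\label{exact}
We have
$$
\cH_g(s)=\sum_{G\in\bG^{\ge3}_{g,n}}\frac1{|\Aut G|}
\int_{\bS^{2|E|}}\ \prod_{v\in V}W_v(e^{-s})\ \prod_{e\in E}\Pi_e\,.
$$
\end{pr}

For $G\in\bG^{\ge3}_{g,n}$, we have $3|V|\le2|E|$ and $|E|-|V|=2g-2+n$.
Hence
\begin{equation}\label{edges}
|E|\le6g-6+3n,
\end{equation}
with equality exactly when $G$ is trivalent. In particular, the sum in
Proposition \ref{exact} is finite.

\subsection{The proof of Theorem \ref{graphs}}

Replace $s$ by $\eps s$. Then $\kappa_e=1+O(\eps)$ uniformly on $\bS$, and
$$
m_e=\int_0^1\kappa_e(\alpha)\,d\alpha
=1-\frac{\eps\,\widetilde s(e)}2+O(\eps^2).
$$
For $k\ge1$, the function $\kappa_e^{*k}$ is the convolution of $\kappa_e$
with a positive measure of mass $m_e^{k-1}$. So it equals
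$(1+O(\eps))\,m_e^{k-1}$, uniformly on $\bS$ and in $k$. Summing the
geometric series, we find
$$
\eps\,\Pi_e\longrightarrow\frac{2}{\widetilde s(e)}\,d\theta\,d\theta'
$$
in total variation. In the limit, then, the labels of all the half-edges
are independent and uniform.

Meanwhile, $W_v(e^{-\eps s})$ tends uniformly to the indicator function of
the set where $v$ is ordered. The $(\val v-1)!$ cyclic orders of the labels
at $v$ have equal volume, so this set has volume $1/(\val v-1)!$.
Therefore $\eps^{|E|}$ times the term of $G$ in Proposition \ref{exact}
tends to
$$
\frac1{|\Aut G|}\ \prod_{v\in V}\frac1{(\val v-1)!}\
\prod_{e\in E}\frac2{\widetilde s(e)}\,.
$$
By \eqref{edges}, only trivalent maps contribute to the limit of
$\eps^{6g-6+3n}\,\cH_g(\eps s)$. For these, the powers of $2$ combine to
$2^{|E|-|V|}=2^{2g-2+n}$. This proves Theorem \ref{graphs}, and with it
Theorem \ref{kon}. \qed

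\appendix

\section{The case $g=n=1$}

Since \eqref{hodgesum} and Proposition \ref{exact} are exact, they can be
compared beyond the leading order. Let $g=n=1$, and put $T=e^{-s}$ and
$\rho=T/(1-T)$. An ordered vertex has weight $T$, and
$\Pi_e=\delta+\rho\,d\theta\,d\theta'$.

There are two maps in $\bG^{\ge3}_{1,1}$. The first has two vertices, joined
by three edges in the same cyclic order at both, and $6$ automorphisms. If
$3$, $2$, $1$, or $0$ specified edges carry the measure $\delta$ and the
others carry $d\theta\,d\theta'$, both vertices are ordered with probability
$\frac12$, $\frac13$, $\frac14$, or $\frac14$ respectively. The second map
has one vertex, two loops, and $4$ automorphisms. Here $\delta$ contributes
nothing, as the labels at an ordered vertex are distinct. Thus
$$
\cH_1(s)=\frac{T^2}6\Big(\frac12+\rho+\frac34\rho^2+\frac14\rho^3\Big)
+\frac T4\cdot\frac{\rho^2}6
=\frac1{24}\Big(\frac{T}{(1-T)^3}-\frac{T}{1-T}\Big).
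$$
The right side is $(\xi_1-\xi_0)/24$. By \eqref{hodgesum}, we recover the
known values
$$
\int_{\overline M_{1,1}}\psi_1=\int_{\overline M_{1,1}}\lambda_1=\frac1{24}\,.
$$

\end{document}
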